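# Asymptotically Exact Energy Gain from 3/2-Body Correlations in a Trapped One-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a normalized variational wave function with 3/2-body correlations whose energy can be evaluated without truncation, and apply it to $N$ bosons with dimensionless coupling $\alpha$ in a one-dimensional harmonic trap. For $N^{-1/4}\le\alpha\ll N^{1/2}$, we prove that the best mean-field energy exceeds the exact ground-state energy by $[1+o(1)]\,\hbar\omega\,\alpha^2N\ln^2(N/\alpha^2)/144\pi^2$. The wave function removes all but a vanishing fraction of this excess.

## 1. Introduction

A weakly interacting trapped Bose gas is described at leading order by the Gross–Pitaevskii (GP) equation and at the next order by Bogoliubov theory. Girardeau and Arnowitt [1] added the interaction between noncondensed particles in the mean-field approximation. Their state contains no 3/2-body processes, which involve one condensed and three noncondensed particles.

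Kita [2] included these processes variationally, and Kohno, Kirikoshi, and Kita [3] extended the construction to traps. Using a truncated energy functional for a one-dimensional (1D) harmonic trap, they found numerically that the 3/2-body energy $\mathcal E_{3/2}$ is comparable to the 2-body energy $\mathcal E_2$. They suggested that it may dominate in the Thomas–Fermi regime. Their calculation does not bound the distance to the exact energy.

Rigorous expansions beyond Bogoliubov theory have since been obtained for bounded interactions in the mean-field scaling [4] and for singular interactions on the three-dimensional torus [5]. In these limits, the ratio of system size to healing length stays fixed. For the uniform dilute gas in three dimensions, Gaussian states miss the Lee–Huang–Yang constant [6], and cubic correlations restore it [7]. For the uniform 1D gas, Gaussian and exact energies have been compared numerically [8]. None of these results covers the trapped 1D Thomas–Fermi gas, where the above ratio diverges and phase fluctuations are large.

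In this paper, we determine the leading error of mean-field theory in that regime and prove that 3/2-body correlations remove it. In our state $\mathcal E_{3/2}/\mathcal E_2\to-4/3$, in agreement with the suggestion of Ref. [3]. We do not assume that the exact ground state is condensed.

The wave function is a nonlinear canonical transformation of the type used in Refs. [9]. Its form is motivated by density–phase perturbation theory, in which the energy is free of infrared logarithms [10]. The lower bound uses Nelson's diffusion [11] and Dean's equation [12]. The idea of splitting a field into a noise-driven part and a remainder controlled by the energy comes from Barashkov and Gubinelli [13].

Section 2 gives a bound on all mean-field states and constructs the wave function. Section 3 treats the harmonic trap, and Sect. 4 concludes. The Appendix bounds the exact energy from below.

## 2. Formulation

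We set $\hbar=m=1$ and consider

$$
\hat H=\int dx\Big[\hat\psi^\dagger\big(-\tfrac12\partial^2+V\big)\hat\psi+\frac g2\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi\Big],\qquad g>0 .
$$

Let $\Phi>0$ be the GP minimizer with $\int\Phi^2=N$, energy $\mathcal E_{\rm GP}$, and chemical potential $\mu$. We define

$$
W=g\Phi^2,\quad \beta=\Phi'/\Phi,\quad \nabla=\partial-\beta,\quad h=\tfrac12\nabla^\dagger\nabla=-\tfrac12\partial^2+V+W-\mu .
$$

Then $h\Phi=0$ and $\hat H-\mu(\hat N-N)=\mathcal E_{\rm GP}+\hat K$, where

$$
\hat K=\int dx\Big[\tfrac12(\nabla\hat\psi)^\dagger\nabla\hat\psi+\frac g2:\!(\hat\psi^\dagger\hat\psi-\Phi^2)^2\!:\Big].\tag{1}
$$

All states are compared at $\langle\hat N\rangle=N$. We write $\mathcal E_{\rm exact}$ for the infimum of $\langle\hat H\rangle$ over all such states, and $\mathcal E_{\rm MF}$ for the infimum over Gaussian ones with arbitrary complex condensate and pairing. Without its 3/2-body parameters, the functional of Ref. [3] is a Gaussian expectation value, so it is at least $\mathcal E_{\rm MF}$.

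### 2.1 Bogoliubov states

Let $A=h+\kappa$ with a bounded function $\kappa\ge0$. We denote by $e(A)$ the infimum of

$$
\operatorname{tr}A\rho+\int W\,[\rho(x,x)+\operatorname{Re}F(x,x)]\,dx
$$

over the normal and anomalous density matrices $(\rho,F)$ of Gaussian states. The Bogoliubov energy is $\mathcal E_{\rm B}=e(h)$.

For $A>0$, the minimizer is [14]

$$
\rho=\tfrac14(P+S-2),\quad F=\tfrac14(S-P),\quad S=P^{-1},\quad PAP=A+2W .\tag{2}
$$

The positive solution $P$ is the operator geometric mean [15]

$$
P=\frac2\pi\int_0^\infty\big[A+t^2(A+2W)^{-1}\big]^{-1}dt .\tag{3}
$$

It increases with $W$ and equals $1$ at $W=0$. With $n(x)=\rho(x,x)$ and $s(x)=\frac12(1-S)(x,x)\ge0$, we have $e(A)=\operatorname{tr}A\rho-\int Ws$.

### 2.2 A bound on all mean-field states

For every function $0\le n_*\le\Phi^2/8$, we claim that

$$
\mathcal E_{\rm MF}\ge\mathcal E_{\rm GP}+e(h+2gn_*)-g\int n_*^2 .\tag{4}
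$$

It suffices to bound $\langle\hat K\rangle$ in pure Gaussian states, since the others are their mixtures. Put $c=\langle\hat\psi\rangle$, $n=\rho(x,x)$, and $y=|F(x,x)|-n$. Purity implies

$$
y\le d(x)\equiv\big(\sqrt{\rho^2+\rho}-\rho\big)(x,x).
$$

By Wick's theorem, $\mathcal I=\langle:\!(\hat\psi^\dagger\hat\psi-\Phi^2)^2\!:\rangle$ satisfies

$$
\begin{aligned}
\mathcal I&\ge(|c|^2+n-\Phi^2)^2-2|c|^2y+n^2+(n+y)^2\\
&=(|c|^2+n-\Phi^2-y)^2-2\Phi^2y+4ny+2n^2 .
\end{aligned}
$$

If $y\ge0$ or $n\le\Phi^2/2$, the second line is at least $-2\Phi^2d+2n^2$. Otherwise, the first line is at least $n^2\ge4n_*n$. In both cases $\mathcal I\ge-2\Phi^2d+4n_*n-2n_*^2$, so

$$
\langle\hat K\rangle\ge\operatorname{tr}(h+2gn_*)\rho-\int Wd-g\int n_*^2 .
$$

Since $\sqrt{\rho^2+\rho}$ is operator concave, replacing the kernel of $\rho$ by its real part does not increase the right-hand side. For real $\rho$, the first two terms are the functional of Sect. 2.1 at $F=-\sqrt{\rho^2+\rho}$. This proves Eq. (4).

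### 2.3 Wave function with 3/2-body correlations

Let $|0_A\rangle$ be the Gaussian state (2) with zero mean. In the representation that diagonalizes $\hat p=i(\hat\psi^\dagger-\hat\psi)$, its wave function is proportional to $e^{-\langle p,Sp\rangle/4}$. We write $\mathbb E$ for the corresponding Gaussian average. On a functional multiplying $|0_A\rangle$, the field acts as

$$
\hat\psi(x)=i\frac{\delta}{\delta p(x)}+iu(x),\qquad u=\tfrac12(1-S)p .
$$

The real field $u$ has covariance $\rho$, and $\delta u(x)/\delta p(x)=s(x)$.

For real $a(x)$ and $c(x)$, we introduce

$$
|\Psi\rangle=\exp\Big\{i\int\Big[-c\,p+\frac23\,a\,(u^3-3nu)\Big]dx\Big\}|0_A\rangle .\tag{5}
$$

To first order in $a$, the cubic term creates three quasiparticles, as in Refs. [2,3]. Here the exponential is unitary, so $|\Psi\rangle$ is exactly normalized.

Differentiation gives $\hat\psi|\Psi\rangle=(\xi+iu)|\Psi\rangle$ and $\hat\psi^2|\Psi\rangle=[(\xi+iu)^2-s+i\xi_1]|\Psi\rangle$, where

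$$
\xi=c-(1-S)X,\quad X=a(u^2-n),\quad \xi_1(x)=-\int[(1-S)(x,y)]^2a(y)u(y)\,dy .
$$

Substitution into Eq. (1) yields the exact expression

$$
\begin{aligned}
\langle\hat K\rangle_\Psi={}&\operatorname{tr}h\rho-\int Ws+\mathbb E\langle\xi,h\xi\rangle\\
&+\frac g2\int\mathbb E\big[(\xi^2+u^2-\Phi^2-s)^2+4su^2+4\xi u\xi_1+\xi_1^2\big].
\end{aligned}\tag{6}
$$

For $a=0$, the fluctuation of $u^2$ in the first square costs $g\int n^2$. We will choose $a$ so that $\xi^2$ cancels this fluctuation.

## 3. Application to a One-Dimensional Harmonic Trap

We take $V=m\omega^2x^2/2$ and the coupling of Ref. [3], $\alpha=mgl_\omega/\hbar^2$ with $l_\omega=(\hbar/m\omega)^{1/2}$. We define

$$
L=\ln\frac N{\alpha^2},\qquad \varepsilon=\alpha^2N\hbar\omega,\qquad \Delta=\frac{\varepsilon L^2}{144\pi^2}.
$$

Let $\mathcal E_{3/2}$ and $\mathcal E_2$ be the expectation values of the parts of $\hat H$ cubic and quartic in $\hat\psi-\langle\hat\psi\rangle$.

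**Theorem.** *Let $N/\alpha^2\to\infty$ with $\alpha^2N\ge1$. There is a constant $C$ such that:*

*(i) $\mathcal E_{\rm MF}=\mathcal E_{\rm GP}+\mathcal E_{\rm B}+[1+o(1)]\Delta$.*

*(ii) The state (5) with the parameters (16) has $\langle\hat N\rangle=N$ and*

$$
\langle\hat H\rangle_\Psi\le\mathcal E_{\rm GP}+\mathcal E_{\rm B}+C\varepsilon L,\qquad
\mathcal E_{3/2}=[-2+o(1)]\Delta,\qquad \mathcal E_2=[\tfrac32+o(1)]\Delta .
$$

*(iii) If also $\alpha^4N\ge1$, then $\mathcal E_{\rm exact}\ge\mathcal E_{\rm GP}+\mathcal E_{\rm B}-C\varepsilon L$.*

In the range of (iii), it follows that

$$
\mathcal E_{\rm MF}-\mathcal E_{\rm exact}=[1+o(1)]\Delta,\qquad
\frac{\langle\hat H\rangle_\Psi-\mathcal E_{\rm exact}}{\mathcal E_{\rm MF}-\mathcal E_{\rm exact}}=O(1/L).\tag{7}
$$

This range includes $N\to\infty$ at any fixed $\alpha>0$.

### 3.1 Condensate profile

From now on $\hbar=m=\mu=1$, so that $V=x^2/R^2$ with $R=\sqrt2/\omega$. The symbol $\lesssim$ hides constants independent of $g$ and $R$. Unmarked norms of functions are $L^2$ norms.

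We use two known properties of $\Phi$. It is even and log-concave, so $\beta'\le0$ (the proof in Ref. [16] applies in any dimension). It also obeys [17]

$$
0<W\le1,\qquad\Big|\sqrt W-\sqrt{(1-x^2/R^2)_+}\Big|\lesssim R^{-1/3}.\tag{8}
$$

Comparison with the Airy function, using $\Phi''\ge2(V-1)\Phi$, gives $\int_{|x|>R}W\lesssim1$. Hence $N\simeq4R/3g$.

Our limit is therefore $g\to0$ with $gR^2\gtrsim1$, and the extra condition in (iii) gives $gR\gtrsim1$. With $\Lambda=\frac12\ln(1/g)$,

$$
L=6\Lambda+O(1),\qquad \varepsilon=g\int W\simeq\tfrac43gR,\qquad \Delta\simeq\frac{g\Lambda^2}{4\pi^2}\int W .
$$

Equation (8) and the monotonicity of $\beta$ also give $|\beta|\lesssim\Lambda^2/R$ for $|x|\le R(1-1/\Lambda)$.

### 3.2 Noncondensate density

For $\ell\le R/2$, each $x$ is an endpoint of an interval of length $\ell$ on which $\Phi\ge\Phi(x)/2$. Integrating $(f/\Phi)'$ there gives $|f(x)|^2\lesssim\ell^{-1}\|f\|^2+\ell\langle f,hf\rangle$. Thus

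$$
(h+t)^{-1}(x,x)\lesssim t^{-1/2}+(Rt)^{-1}.\tag{9}
$$

Since $W\le1$, Eq. (3) gives $P\le\sqrt{1+2/A}$, and hence

$$
1-S\le\frac2{A+2},\qquad P-1\le\frac1\pi\int_0^2\sqrt{\frac{2-t}t}\,\frac{dt}{A+t}.
$$

For $A=h+\nu$ with a constant $0<\nu\le1$, we have $A+2\ge-\frac12\partial^2+V+1$. Together with Eq. (9), this yields

$$
s(x)\lesssim(1+x^2/R^2)^{-1/2},\qquad n(x)\lesssim\ln\frac2\nu+\frac1{R\sqrt\nu}.\tag{10}
$$

Next, let $\theta$ be a bounded real Lipschitz function. Multiplying $\rho$ and $F$ on both sides by $e^{-\tau\theta^2}$, $\tau\ge0$, produces another Gaussian state. The energy has a nonnegative derivative at $\tau=0$, which gives

$$
\mathbb E\langle\theta u,h\,\theta u\rangle\le\int\big(\theta^2Ws+\tfrac12\theta'^2n\big).\tag{11}
$$

Let $\theta$ rise from $0$ to $1$ on $3R/2<|x|<2R$. Since $h\ge V-1$, Eqs. (10) and (11) give $\operatorname{tr}\rho\lesssim R\ln(2/\nu)+\nu^{-1/2}$. Integrating $\partial_\nu e(h+\nu)=\operatorname{tr}\rho$, we obtain

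$$
e(h+g)\le\mathcal E_{\rm B}+CgR\Lambda .\tag{12}
$$

For $\nu=g$, we instead let $\theta$ rise between $R(1+1/\Lambda)$ and $R(1+2/\Lambda)$, and find

$$
n\lesssim\Lambda,\qquad\int_{|x|>R(1+2/\Lambda)}n\lesssim\Lambda .\tag{13}
$$

We now fix $\delta>0$ and show that, uniformly for $|x|\le(1-\delta)R$,

$$
n(x)=[1+o(1)]\frac{\Lambda\sqrt{W(x)}}{2\pi}\qquad(A=h+g).\tag{14}
$$

The lower bound in Eq. (14) will hold for every $A=h+\kappa>0$ with $0\le\kappa\le g\Lambda$.

Let $Z_t$ be the $(x,x)$ element of the integrand in Eq. (3). It has the two variational forms

$$
\begin{aligned}
Z_t&=\sup_f\big\{2f(x)-\langle f,Af\rangle-t^2\langle f,(A+2W)^{-1}f\rangle\big\}\\
&=\inf_j\big\{\langle\delta_x-j,A^{-1}(\delta_x-j)\rangle+t^{-2}\langle j,(A+2W)j\rangle\big\}.
\end{aligned}
$$

Consider $\Lambda^{3/4}\sqrt g\le t\le1/\Lambda$, so that $t\to0$, $tR\to\infty$, and $\kappa/t^2\to0$. Let $\phi$ be smooth with compact support.

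In the first form, we insert $f(y)=t^{-1}\phi(t(y-x))\Phi(y)/\Phi(x)$ and use $(A+2W)^{-1}\le1/2W$. In the second, we insert $j(y)=t\phi(t(y-x))\Phi(x)/\Phi(y)$ with $\int\phi=1$ and use $\nabla A^{-1}\nabla^\dagger\le2$. The results are

$$
tZ_t\ge2\phi(0)-\frac12\int\Big[\phi'^2+\frac{\phi^2}{W(x)}\Big]-o(1),\qquad
tZ_t\le2\int\big[\vartheta^2+W(x)\phi^2\big]+o(1),
$$

where $\vartheta(z)=\int_{-\infty}^z\phi-\mathbf 1_{z>0}$. Letting $\phi$ approach the appropriate multiple of $e^{-|z|/\sqrt{W(x)}}$ in each bound gives $tZ_t\to\sqrt{W(x)}$.

To obtain $P-1$, we subtract $A/(A^2+t^2)$ from the integrand of Eq. (3). By Eq. (9), this subtraction contributes $O(1)$ in the above range of $t$. The resulting integrand is nonnegative and is bounded by both $A^{-1}$ and $2/(A^2+t^2)$. For $A=h+g$, smaller $t$ therefore contribute $O(\Lambda^{3/4})$, and larger $t$ contribute $O(\Lambda^{1/2})$. Since $4n=(P-1)(x,x)-2s$, Eq. (14) follows.

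Equations (13) and (14) imply

$$
g\int n^2=[1+o(1)]\Delta\qquad(A=h+g).\tag{15}
$$

### 3.3 Lower bound on the mean-field energy

In Eq. (4), choose $n_*=\Lambda\sqrt W/2\pi$ for $|x|\le(1-\delta)R$ and $n_*=0$ elsewhere. Let $n$ be the density of the minimizer for $A=h+2gn_*$. Then $e(A)\ge\mathcal E_{\rm B}+2g\int n_*n$, and the lower bound in Eq. (14) gives

$$
\mathcal E_{\rm MF}\ge\mathcal E_{\rm GP}+\mathcal E_{\rm B}+[1-o(1)]\,g\int n_*^2 .
$$

Letting $\delta\to0$ proves the lower bound in (i).

### 3.4 Energy of the correlated state

Let $\chi$ equal $1$ for $|x|\le R(1-2/\Lambda)$, vanish for $|x|\ge R(1-1/\Lambda)$, and be linear in between. We choose

$$
A=h+g,\qquad a=\frac\chi{2\Phi},\qquad c=t\Phi-an,\tag{16}
$$

where the number $t$ is fixed by $\langle\hat N\rangle=N$. Equation (8) gives $a^2\lesssim g\Lambda$ and $\int a\lesssim\sqrt gR$. With $Q=an+(1-S)X$, we have $\xi=t\Phi-Q$ and

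$$
\xi^2+u^2-\Phi^2=(t^2-1)\Phi^2+(1-t\chi)u^2+2t\Phi SX+Q^2 .\tag{17}
$$

First, we estimate the kinetic energy. Equation (11) with $\theta=a$ gives $\int a^2\,\mathbb E(\nabla u)^2\lesssim gR$. Since $\nabla(au^2)=(a'+\beta a)u^2+2au\nabla u$, Wick's theorem yields $\mathbb E\langle au^2,h\,au^2\rangle\lesssim gR\Lambda$. This bounds the contributions of both the mean $an$ and the fluctuation $X$. Equation (2) implies $S(A+2W)S=A$, so

$$
\mathbb E\big[\langle SX,hSX\rangle+2g\|\Phi SX\|^2\big]\le\mathbb E\langle X,AX\rangle\lesssim gR\Lambda .\tag{18}
$$

In particular, $\mathbb E\langle\xi,h\xi\rangle\lesssim gR\Lambda$.

Second, we bound $Q$ and $\xi_1$. The covariance of $X$ is $2a(x)a(y)\rho(x,y)^2$. Since $\int\rho(x,y)^2dy\le\|\rho\|\,n(x)\lesssim g^{-1/2}\Lambda$, its operator norm is $O(\sqrt g\Lambda^2)$. Also, $\int[(1-S)(x,y)]^2dy\le2s(x)\lesssim1$. It follows that

$$
\sup_x\mathbb EQ^2\lesssim1,\quad\int\mathbb E(Q^2+Q^4)\lesssim g\Lambda^3R,\quad
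\sup_x\mathbb E\xi_1^2\lesssim g\Lambda^2,\quad\int(\mathbb E\xi_1^2)^{1/2}\lesssim\sqrt{g\Lambda}\,R .\tag{19}
$$

Here we used $\mathbb EQ^4\lesssim(\mathbb EQ^2)^2$, which holds for quadratic polynomials of Gaussian variables.

Third, the number constraint says that the mean of Eq. (17) integrates to zero. Equation (13) gives $\int(1-\chi)n\lesssim R$, so there is a solution $t=1+O(g)$.

By Eqs. (13), (18), and (19), each term on the right of Eq. (17) now has mean squared $L^2$ norm $O(R\Lambda)$. By Eqs. (10) and (19), the other terms in the last integral of Eq. (6) are also $O(R\Lambda)$. Equation (12) then gives $\langle\hat K\rangle_\Psi\le\mathcal E_{\rm B}+CgR\Lambda$, which is the energy bound in (ii).

Dropping the cubic term in Eq. (5), while keeping the form of $c$, produces a Gaussian state. For this state $\xi_1=0$, and Eq. (17) is replaced by

$$
(t^2-1)\Phi^2+(1-t\chi)n+a^2n^2+(u^2-n).
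$$

The last term has mean zero and variance $2n^2$. Thus $\langle\hat K\rangle\le\mathcal E_{\rm B}+g\int n^2+CgR\Lambda$, and Eq. (15) completes (i).

Finally, we return to $|\Psi\rangle$ and put $Q_1=(1-S)X$. The formulas of Sect. 2.3 and the estimates above give

$$
\begin{aligned}
\mathcal E_{3/2}&=2g\int c\,\mathbb E\big[u\xi_1-Q_1(u^2+Q_1^2)\big]=-2g\int n^2+O(gR\Lambda^{3/2}),\\
\mathcal E_2&=\frac g2\int\mathbb E\big|(iu-Q_1)^2-s+i\xi_1\big|^2=\frac{3g}2\int n^2+O(gR\Lambda).
\end{aligned}
$$

The leading terms come from $\Phi\,\mathbb E(Xu^2)=\chi n^2$ and $\mathbb Eu^4=3n^2$. This completes (ii). Part (iii) is proved in the Appendix.

## 4. Summary and Conclusion

We have determined the leading error of Gaussian mean-field theory for a trapped 1D Bose gas in the weakly interacting Thomas–Fermi regime. It is $g\int n^2$, the exchange and pairing energy of the noncondensate. The 3/2-body correlations in Eq. (5) cancel this energy, and the cubic interaction energy exceeds the quartic one in magnitude by the factor $4/3$. By Eq. (7), no further correlations can change the gain at leading order.

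The results are asymptotic and refer to a fixed mean particle number. For $N^{-1/2}\le\alpha<N^{-1/4}$, we have proved a gain of at least $[1-o(1)]\Delta$, but not its optimality. The numerical examples of Ref. [3], which have $\alpha^2N<10^{-2}$, lie outside the range treated here.

## Appendix: Lower Bound on the Exact Energy

We assume $gR\gtrsim1$ and prove $\hat K\ge\mathcal E_{\rm B}-CgR\Lambda$ on the whole Fock space. Symbols introduced below are local to this Appendix.

### A.1 Removal of the edge

Let $I=(-R_1,R_1)$ with $R_1=(1-\sqrt g)R$. Section 3.1 gives

$$
\min_I\Phi^2\gtrsim g^{-1/2},\quad\int_I\Phi^{-2}\lesssim gR\Lambda,\quad\sup_{I^c}W\lesssim\sqrt g,\quad\int_{I^c}W\lesssim gR .\tag{A1}
$$

Since $\beta'+\beta^2=2(V+W-1)$ is bounded on $|x|\le2R$, both $\beta$ and $\beta'$ are $O(1)$ on $I$.

We divide $I^c$ into unit cells $J$ and split the integral (1) as $\hat K=\hat K_I+\sum_J\hat K_J$. Let $h_I$ and $h_J$ be the operators of the restricted form $\frac12\|\nabla f\|^2$. The nonzero eigenvalues $\epsilon_j$ of $h_J$ are the Dirichlet eigenvalues of $\frac12(-\partial^2+\beta^2-\beta')$, so $\epsilon_j\ge\pi^2j^2/2$.

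Let $\hat c_j$ annihilate the eigenmodes of $h_J$. Put $\hat N_0=\hat c_0^\dagger\hat c_0$, $\hat N_+=\sum_{j\ge1}\hat c_j^\dagger\hat c_j$, $\hat U=(1+\hat N_0)^{-1/2}\hat c_0$, and $w_J=\sup_JW$. The positivity of $(\hat\psi^2-\Phi^2\hat U^2)^\dagger(\hat\psi^2-\Phi^2\hat U^2)$ gives

$$
\hat K_J\ge\sum_j\epsilon_j\hat c_j^\dagger\hat c_j+\int_JW\big[\operatorname{Re}(\hat U^{\dagger2}\hat\psi^2)-\hat\psi^\dagger\hat\psi\big].
$$

We have $\hat U^{\dagger2}\hat c_0^2\ge\hat N_0-1$ and $\|\hat U^{\dagger2}\hat c_0-\hat c_0^\dagger\|\le1$. By the Schwarz inequality, the terms annihilating two excited modes are at least

$$
-\tfrac12\sum_{j\ge1}\big[\epsilon_j\hat c_j^\dagger\hat c_j+\epsilon_j^{-1}w_J^2(\hat N_++1)\big].
$$

Hence $\hat K_J\ge\frac{\pi^2}4\hat N_+-Cw_J(1+\hat N_+)\ge-Cw_J$. By Eq. (A1), $\sum_J\hat K_J\ge-CgR$. All spatial integrals below are over $I$.

### A.2 Bound on the density

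Let $\Psi_0$ be the ground state of $\hat K_I$ over all particle numbers. Denote its particle number by $N'$, its density by $\varrho_1$, and its pair density at coinciding points by $\varrho_2$. Put $\Xi(x)=\hat\psi(x)\Psi_0$ and $\theta=e^{-|x-x_0|}$.

We test the eigenvalue equation with $\int\theta^2\hat\psi^\dagger\hat\psi\,\Psi_0$. Since removing a particle cannot lower the energy, we obtain

$$
\int\theta^2(\|\Xi'\|^2+g\varrho_2)\lesssim\int\theta^2\varrho_1 .\tag{A2}
$$

On a cell of length $\ell$ containing points $y_1,\dots,y_k$, every function satisfies

$$
\int|f|^2\le2\ell^2\int|f'|^2+\frac{2\ell}k\sum_j|f(y_j)|^2 .
$$

We apply this to $\Xi$, taking the other particles as the points, whenever $k\ge1/g\ell$. The remaining configurations contribute at most $1+1/g\ell$ particles to the cell. Summing over cells gives

$$
\int\theta^2\varrho_1\lesssim\ell^2\int\theta^2(\|\Xi'\|^2+g\varrho_2)+\frac1{g\ell^2}.
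$$

For a small fixed $\ell$, both sides of Eq. (A2) are therefore $O(1/g)$. The Sobolev inequality then gives $\sup\varrho_1\lesssim1/g$.

Write $\Psi_0=\mathcal F\prod_i\Phi(x_i)$ with $\mathcal F\ge0$. By approximation in $H^1$, it suffices to bound the energy for smooth, symmetric, strictly positive $\mathcal F$ with $\sup\varrho_1\lesssim1/g$.

### A.3 Linear response

Let $\mathcal A=-\frac12\partial^2+\beta\partial$ with Dirichlet conditions, so that $\mathcal A+\mathcal A^\dagger=-\partial^2-\beta'\ge-\partial^2$. Let $M$ be any function with $\Phi^2\le M\lesssim1/g$.

We use the following result of linear-quadratic control [18]. The minimum of $\int_0^\infty(g\|Y'\|^2+\langle v,Mv\rangle)dt$, subject to $\dot Y=-\mathcal AY+Mv$, is $\langle Y(0),\Theta Y(0)\rangle$, where

$$
\mathcal A^\dagger\Theta+\Theta\mathcal A+\Theta M\Theta=-g\partial^2 .\tag{A3}
$$

The optimal evolution $e^{-t\mathcal B}$, with $\mathcal B=\mathcal A+M\Theta$, is exponentially stable.

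The choice $v=0$ shows that $0\le\Theta\le g$. Thus $G=1-\Theta/g$ obeys

$$
\mathcal A^\dagger G+G\mathcal A=\mathcal C\equiv-\beta'+\Theta M\Theta/g,\qquad\|\mathcal C\|\lesssim1 .
$$

Equivalently, $G=\int_0^\infty e^{-t(\mathcal A^\dagger+1)}(2G+\mathcal C)e^{-t(\mathcal A+1)}dt$.

At short times, the heat semigroup and its gradient have $L^2\to L^\infty$ norms $O(t^{-1/4})$ and $O(t^{-3/4})$. Hence $G$ has a continuous $O(1)$ kernel, and $G$ and $\partial G$ are uniformly bounded from $L^2$ to $L^2\cap L^\infty$. Since $\|M\Theta\|\lesssim1$, the short-time bounds also hold for $\mathcal B$ and $\mathcal B^\dagger$.

Let $\lambda_\tau(x,y)$ and $\sigma_\tau(x,y)$ be the kernels of $\Theta e^{-\tau\mathcal B}$ and $g\partial Ge^{-\tau\mathcal B}$, and put $k=\int_0^\infty(\lambda_\tau^2+\sigma_\tau^2)d\tau$. We claim that

$$
\int k(x,y)M(y)dy\lesssim g,\qquad\int M(x)k(x,y)dx\lesssim g,\qquad
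\int_0^\infty\|\sqrt Me^{-\tau\mathcal B^\dagger}\phi'\|^2d\tau\lesssim\frac{\|\phi\|^2}g .\tag{A4}
$$

To prove these bounds, write $|Y|^2=\langle Y,\Theta Y\rangle$, $q=\Theta Y$, and $Z=GY$. Note that $\|q\|^2\le g|Y|^2$. Along $\dot Y=-\mathcal BY$, Eq. (A3) gives

$$
\frac d{dt}|Y|^2=-g\|Y'\|^2-\langle q,Mq\rangle,\qquad\dot q=\mathcal A^\dagger q+gY'',
$$

$$
-\dot Z=\tfrac12Z''+\beta Z'+(M-\beta'/g)q .
$$

The second equation implies $\frac d{dt}\|q\|^2\ge\frac12\|q'\|^2-2g^2\|Y'\|^2$. Therefore

$$
\int_0^\infty\big(\langle q,Mq\rangle+g\|Z'\|^2\big)dt\lesssim|Y(0)|^2 .\tag{A5}
$$

Choose a time in $[1,2]$ at which $g\|Z'\|^2\lesssim|Y(0)|^2$, and solve the heat equation for $Z$ backward from there. Its source has norm $O(|Y(0)|/\sqrt g)$. The gradient bounds then give, for every $Y$,

$$
\|(GY)'\|+\|(GY)'\|_\infty\lesssim|Y|/\sqrt g .\tag{A6}
$$

For the second bound in Eq. (A4), we use $\|e^{-\tau\mathcal B}\delta_y\|^2\lesssim\tau^{-1/2}$ when $\tau\le1$. For $\tau\ge1$, we use Eq. (A5) with $Y(0)=e^{-\mathcal B}\delta_y$, for which $|Y(0)|^2\lesssim g$.

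For the other two bounds, we solve $\dot Y=-\mathcal BY+\sqrt M\zeta$ from rest, with $\int\|\zeta\|^2dt\le1$. Then

$$
\frac d{dt}|Y|^2+g\|Y'\|^2+\|\zeta-\sqrt Mq\|^2=\|\zeta\|^2,\qquad
\frac d{dt}\|Y'\|^2\lesssim\|Y'\|^2+\frac1g\|\zeta-\sqrt Mq\|^2 .
$$

Thus $|Y|\le1$ and $\|Y'\|^2\lesssim1/g$ at all times. Equation (A6) and $q'=gY'-gZ'$ now give $\|q\|_\infty+g\|Z'\|_\infty\lesssim\sqrt g$. Taking the supremum over $\zeta$ proves the first and third bounds by duality.

By Eqs. (A1) and (A4), the row and column integrals of $k$ are $O(g^{3/2})$, and so is its operator norm. Splitting according to whether $\Phi(x)\le\Phi(y)$ also gives

$$
\iint k\lesssim g\int\Phi^{-2}\lesssim g^2R\Lambda .\tag{A7}
$$

Finally,

$$
\int_0^\infty\big(\|\lambda_\tau(x,\cdot)\|_4^2+\|\sigma_\tau(x,\cdot)\|_4^2\big)d\tau\lesssim g^2+\int k(x,y)dy .\tag{A8}
$$

Indeed, the integrand is $O(g^2\tau^{-3/4})$ for $\tau\le1$. For $\tau\ge1$, we use that $e^{-\mathcal B^\dagger}$ is bounded from $L^2$ to $L^4$.

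### A.4 An identity for the energy

Consider the stationary reflecting diffusion

$$
dx_i=[\beta(x_i)+v_i]dt+dB_i,\qquad v_i=\partial_i\ln\mathcal F,
$$

where the $B_i$ are independent Brownian motions. Its distribution is $\Psi_0^2$, and $\mathbb E$ now denotes its average. We have

$$
\langle\hat K_I\rangle=\tfrac12\mathbb E\sum_iv_i^2+\frac g2\int(\varrho_2-2\Phi^2\varrho_1+\Phi^4).
$$

Put $\varrho=\sum_i\delta_{x_i}$, $\mathcal J=\sum_iv_i\delta_{x_i}$, $b=N'/\int\Phi^2$, and $Y(x)=\int_{-R_1}^x(b\Phi^2-\varrho)$. At a jump, a function is assigned the mean of its two limits. Itô's formula, with test functions vanishing at $\pm R_1$, gives

$$
dY=(-\mathcal AY+\mathcal J)dt+\sum_i\delta_{x_i}dB_i .
$$

We choose $M=\max(\varrho_1,\Phi^2)$ and define

$$
Y_0(t)=\sum_i\int_{-\infty}^te^{-(t-t')\mathcal B}\delta_{x_i(t')}dB_i(t'),\qquad Y_1=Y-Y_0,
$$

$$
f=-\Theta Y_0,\qquad r=g(GY_0)' .
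$$

Then $\dot Y_1=-\mathcal AY_1+\mathcal J-Mf$, and $Y_1\in H_0^1$ by the heat-kernel bounds. Since $\mathbb EY_0=0$,

$$
\varrho-\varrho_1=-Y_0'+D,\qquad D\equiv\mathbb EY_1'-Y_1'\in L^2 .
$$

Stationarity gives four identities:

$$
\begin{aligned}
\tfrac12\int(\varrho_2-2b\Phi^2\varrho_1+b^2\Phi^4)&=\mathbb E\big[\langle\mathcal J,Y\rangle+\tfrac12\langle Y,\beta'Y\rangle\big]-\tfrac14\sum_\pm\varrho_1(\pm R_1),\\
\tfrac12\mathbb E\|Y_1'\|^2&=\mathbb E\big[\langle\mathcal J-Mf,Y_1\rangle+\tfrac12\langle Y_1,\beta'Y_1\rangle\big],\\
\tfrac12\mathbb E\langle Y,\mathcal CY\rangle&=\mathbb E\langle\mathcal J,GY\rangle+\tfrac12\int\varrho_1G(x,x),\\
\tfrac12\mathbb E\langle Y_1,\mathcal CY_1\rangle&=\mathbb E\langle\mathcal J-Mf,GY_1\rangle .
\end{aligned}
$$

The first follows by integrating $\sum_i\partial_i[\Psi_0^2Y(x_i)]$ and using $\varrho=b\Phi^2-Y'$. The others express the stationarity of $\|Y_1\|^2$, $\langle Y,GY\rangle$, and $\langle Y_1,GY_1\rangle$. For the third, one applies Itô's formula to $e^{-\tau\mathcal A}Y$ and lets $\tau\to0$, using the continuity of the kernel of $G$.

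We subtract the second identity from the first and eliminate $\beta'$ with the last two. The result is

$$
\begin{aligned}
\langle\hat K_I\rangle={}&\tfrac12\mathbb E\Big[\sum_i\big(v_i-f(x_i)\big)^2-\sum_if(x_i)^2+\int Mf^2\Big]\\
&+\frac g2\Big[\|\varrho_1-\Phi^2\|^2+\mathbb E\|D\|^2-\int\varrho_1G(x,x)\Big]-\frac g4\sum_\pm\varrho_1(\pm R_1).
\end{aligned}
$$

The function $f$ vanishes at $\pm R_1$, jumps by $g$ at each particle, and has derivative $r-g(\varrho_1+D)$ elsewhere. The total change of $f^3$ across $I$ is zero, so

$$
\sum_i\Big[f(x_i)^2+\frac{g^2}{12}\Big]=\int\Big(\varrho_1+D-\frac rg\Big)f^2 .
$$

Since $\varrho_1\le M\lesssim1/g$, we obtain, with $d^2=\mathbb E\|D\|^2$,

$$
\langle\hat K_I\rangle\ge\frac g2\Big[\|\varrho_1-\Phi^2\|^2+d^2-\int\varrho_1G(x,x)\Big]-\frac12\mathbb E\int\Big(D-\frac rg\Big)f^2-C .\tag{A9}
$$

### A.5 The cubic remainder

For fixed $x$, the variables $f(x)$ and $r(x)$ are terminal values of martingales with kernels $-\lambda_\tau$ and $\sigma_\tau$. Equation (A4) gives $\mathbb E(f^2+r^2)\lesssim g$. Writing $\|\cdot\|_*$ for the root mean square, we define

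$$
\Gamma(x)=\int_0^\infty\Big(\big\|\langle\varrho-\varrho_1,\lambda_\tau^2(x,\cdot)\rangle\big\|_*+\big\|\langle\varrho-\varrho_1,(\lambda_\tau\sigma_\tau)(x,\cdot)\rangle\big\|_*\Big)d\tau .
$$

The Burkholder–Davis–Gundy inequality gives $\|f^2\|_*\lesssim g+\Gamma$. In Itô's formula for $rf^2$, the deterministic parts of the quadratic variations multiply martingales of mean zero and drop out. Hence $|\mathbb E\,rf^2|\lesssim\sqrt g\,\Gamma$.

The last bound in Eq. (A4) implies $\|\langle Y_0',\phi\rangle\|_*\lesssim\|\phi\|/\sqrt g$. With Eq. (A8), this gives $\Gamma\lesssim\Gamma_0+\Gamma_1$, where

$$
\Gamma_0=g^{-1/2}\Big(g^2+\int k\,dy\Big),\qquad\Gamma_1=\int k(x,y)\|D(y)\|_*dy .
$$

By Sect. A.3, $\Gamma_0\lesssim g$, $\int\Gamma_0\lesssim g^{3/2}R\Lambda$, and $\|\Gamma_1\|\lesssim g^{3/2}d$. Consequently,

$$
\Big|\mathbb E\int\Big(D-\frac rg\Big)f^2\Big|\lesssim gR\Lambda+g\sqrt R\,d+g^{3/2}d^2 .
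$$

The term $gd^2/2$ in Eq. (A9) absorbs the last two terms at a cost $O(gR)$.

Let $G_0$ denote $G$ for $M=\Phi^2$. Differentiating Eq. (A3) with respect to $M$ gives

$$
\delta\!\int WG(x,x)=\int_0^\infty d\tau\iint\delta M(x)\,\lambda_\tau(x,y)^2\,\Phi(y)^2\,dx\,dy .
$$

Along the segment from $\Phi^2$ to $M$, this is $O(g\|\delta M\|_1)$ by Eq. (A4). Replacing $g\varrho_1G$ by $WG_0$ in Eq. (A9) therefore costs $O(g\sqrt R\,\|\varrho_1-\Phi^2\|)$, which is absorbed in the same way. We arrive at

$$
\hat K_I\ge-\frac12\int WG_0(x,x)-CgR\Lambda .\tag{A10}
$$

### A.6 Identification of the Bogoliubov energy

Let $\tilde h=\frac12\nabla\nabla^\dagger=\Phi^{-1}\mathcal A\Phi$ with Dirichlet conditions, and put $T=W-\sqrt WG_0\sqrt W$. For $M=\Phi^2$, Eq. (A3) becomes

$$
(\tilde h+T)^2=\tilde h^2+\nabla W\nabla^\dagger .
$$

The polar decomposition of $\nabla$ thus maps $h_I$ and $\Omega=(h_I^2+2h_I^{1/2}Wh_I^{1/2})^{1/2}$, restricted to $\Phi^\perp$, onto $\tilde h$ and $\tilde h+T$.

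Equation (2) gives $2e(A)=\sum_j\langle j|A^{1/2}PA^{1/2}-A-W|j\rangle$ in the eigenbasis of $A$. Each term equals $-\frac12\langle j|(P-1)A(P-1)|j\rangle\le0$. Taking $A\to h_I$, we find for every $\tau>0$

$$
\begin{aligned}
2e(h_I)&\le\operatorname{tr}e^{-\tau h_I}(\Omega-h_I-W)\\
&=\operatorname{tr}(e^{-\tau\tilde h}-e^{-\tau h_I})W-\operatorname{tr}e^{-\tau\tilde h}\sqrt WG_0\sqrt W .
\end{aligned}
$$

Compared with $h_I$, the operator $\tilde h$ has Dirichlet conditions and the extra potential $-\beta'\ge0$. Its heat kernel is therefore pointwise smaller. Letting $\tau\to0$ gives $e(h_I)\le-\frac12\int WG_0(x,x)$.

It remains to compare $I$ with the whole line. Equation (9) holds for $h_I$ with the same proof. Hence $e(h_I+g)\le e(h_I)+CgR\Lambda$, and the minimizer for $h_I+g$ has $n\lesssim\Lambda$ and $s\lesssim1$.

Choose smooth $\eta,\bar\eta$ with $\eta^2+\bar\eta^2=1$, where $\eta$ vanishes at $\pm R_1$ and equals $1$ at distances greater than $1$ from these points. Then $(\eta\rho\eta,\eta F\eta)$ defines a Gaussian state on the line. The localization inequality $\eta h\eta\le h_I+\frac12(\eta'^2+\bar\eta'^2)$ gives $\mathcal E_{\rm B}\le e(h_I+g)+C\Lambda$.

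Since $gR\gtrsim1$, these bounds, Eq. (A10), and Sect. A.1 yield $\hat K\ge\mathcal E_{\rm B}-CgR\Lambda$. This proves (iii). ∎
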